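\documentclass[conference,letter,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,enumerate,cite}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\C}{{\mathcal C}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bg}{{\boldsymbol g}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\br}{{\boldsymbol r}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\DeclareMathOperator{\sym}{sym}
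\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\hd}{head}
\DeclareMathOperator{\tl}{tail}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Confusability under Tandem Duplications of Any Bounded Length:\\ A Linear-Time Test and an Undecidability Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\begin{abstract}
Two words are ${\le}k$-confusable if tandem duplications of length at most $k$ can turn them into the same word. Chee, Chrisnata, Kiah and Nguyen decided this relation in linear time for $k=3$, and conjectured that it is undecidable for larger $k$.

We study arbitrary $k$. Call a word dense if any $k$ consecutive positions contain all of its $q$ symbols. We prove that confusability is an equivalence relation on dense words and give a complete invariant for it. When $k<2q$, this yields a linear-time test for two dense words and a decision procedure for two regular languages of dense words. For every $q\ge14$, the latter problem becomes undecidable at $k=2q$.

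The same construction shows that, for every fixed $k\ge30$ and over an alphabet of size $\log_2k+O(1)$, it is undecidable whether a word is confusable with some concatenation of words from a fixed finite set. It is also undecidable whether a given block code corrects tandem duplications of length at most $k$ when its codewords are concatenated. The conjecture for two single words remains open.
\end{abstract}

\section{Introduction}

A \emph{tandem duplication} replaces a substring of a word by two consecutive copies of it, as when {\tt ACGT} becomes {\tt ACGCGT}. Mutations of this kind corrupt data stored in the DNA of a living organism, and they have been studied from several directions.

\begin{itemize}
\item \textbf{Formal languages}: The words obtained from a seed by duplications of length at most $k$ form a context-free language. It is regular for $k\le3$, but not in general for $k\ge4$ \cite{LMS,Jain2}. Leupold \cite{Leupold} studied the confluence of the underlying rewriting rules.
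\item \textbf{Semigroups}: Identifying every word with its square, with no bound on the length, gives the free band. Green and Rees \cite{GR} showed that it is finite over a finite alphabet.
\item \textbf{Codes}: Jain \emph{et al.} \cite{Jain} constructed codes that correct any number of duplications of one fixed length, or of length at most three. Kova\v{c}evi\'c \cite{Kov} showed that the latter codes have asymptotically optimal rate.
\end{itemize}

To verify such a code, one has to tell whether two transmitted words can mutate into the same word. Chee, Chrisnata, Kiah and Nguyen \cite{CCKN} gave a linear-time algorithm for duplications of length at most three, and conjectured that no algorithm exists for any larger bound. This paper concerns those larger bounds. We obtain a linear-time algorithm on a constrained set of words, and we prove that the verification of codes is undecidable once codewords may be concatenated.

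\section{Preliminaries}

Let $\Sigma_q$ be an alphabet of $q\ge2$ symbols, and let $\sym(\bx)$ be the set of symbols occurring in a word $\bx$. We call $\bx$ \emph{full} if $\sym(\bx)=\Sigma_q$. Substrings are always contiguous.

The bound $k$ is fixed throughout. We write $\bx\Rightarrow\by$, and call $\by$ a \emph{descendant} of $\bx$, if $\by$ arises from $\bx$ by zero or more steps $\bp\bu\br\to\bp\bu\bu\br$ with $|\bu|\le k$.

\subsection{Problem Formulation}

\begin{definition}
The words $\bx$ and $\by$ are \emph{${\le}k$-confusable}, written $\bx\sim\by$, if they have a common descendant. A set $\C\subseteq\Sigma_q^n$ is a \emph{${\le}k$-tandem-duplication code} if no two distinct words of $\C$ are confusable.
\end{definition}

If $\bx\sim\by$ and $\bx'\sim\by'$, then $\bx\bx'\sim\by\by'$. However, $\sim$ is not transitive. For $k=3$, the word $012$ is confusable with both $012012$ and $011112$, which are not confusable with each other \cite{CCKN}.

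The {\sc Confusability Problem} of \cite{CCKN} asks whether two given words are confusable. In practice, the transmitted words usually come from a constrained system, or are concatenations of codewords. We therefore consider two further problems.

\medskip
\hspace{15mm}{\sc Regular Confusability Problem}

\hspace{15mm}{\bf Instance}: Finite automata accepting languages $R,R'\subseteq\Sigma_q^*$

\hspace{15mm}{\bf Question}: Is $\bx\sim\by$ for some $\bx\in R$ and $\by\in R'$?

\medskip
\hspace{15mm}{\sc Block Code Problem}

\hspace{15mm}{\bf Instance}: A finite set $\C$ of words of equal length over $\Sigma_q$

\hspace{15mm}{\bf Question}: Is $\C^m$ a ${\le}k$-tandem-duplication code for every $m\ge1$?
\medskip

Both our algorithms and our hard instances use the following words.

\begin{definition}
A word $\bx$ is \emph{dense} if every substring of $\bx$ that misses a symbol of $\sym(\bx)$ has length less than $k$. In particular, every word of length at most $k$ is dense.
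\end{definition}

\subsection{Previous Work}

\noindent{\bf Confusability}. For $k\le2$, two words are confusable exactly when removing repeats takes them to the same root \cite{Jain}. For $k=3$, the algorithm of \cite{CCKN} first computes the common root and then compares the two words along it. For $k\ge4$, roots are no longer unique, and we know of no published algorithm or undecidability result for any of the three problems. Concatenations of codewords were considered by Leupold and Mitrana \cite{LM} for duplications of one fixed length.

\medskip
\noindent{\bf Free bands}. Let $\equiv$ be the equivalence relation generated by duplications of arbitrary length. In place of roots, we use the following normal form.

\begin{proposition}[Siekmann and Szab\'o \cite{SS}; see also \cite{CM}]\label{prop:ss}
Consider the rewriting rules
\begin{equation}\label{eq:rules}
\bu\bu\to\bu,\qquad \bu\bv\bw\to\bu\bw\quad\text{if }\sym(\bv)\subseteq\sym(\bu)=\sym(\bw),
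\end{equation}
where $\bu,\bv,\bw$ are nonempty. Applied in any order for as long as possible, they take a word $\bx$ to a uniquely determined word $\rho(\bx)$. Furthermore, $\bx\equiv\by$ if and only if $\rho(\bx)=\rho(\by)$.
\end{proposition}

We call $\bx$ \emph{reduced} if $\rho(\bx)=\bx$. Two further ideas are borrowed from semigroup theory. Describing a word by its maximal substrings that miss one symbol goes back to Green and Rees \cite{GR} and to Kad'ourek and Pol\'ak \cite{KP}. Reading words as walks, so that subgroups become fundamental groups, appears in the work of do Lago \cite{doLago} on free Burnside semigroups.

\medskip
\noindent{\bf Decision problems}. Let $F_2$ be the free group of rank two. We use three classical results.

\begin{proposition}\label{prop:classical}\hfill
\begin{enumerate}[(i)]
\item {\rm(Benois \cite{Benois})} It is decidable whether two rational subsets of a finitely generated free group intersect.
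\item {\rm(Mihailova \cite{Mih})} Some finitely generated subgroup of $F_2\times F_2$ has an undecidable membership problem.
\item {\rm(Cassaigne, Harju and Karhum\"aki \cite{CHK}; see also \cite[Section 7.2]{CN})} The following is undecidable. Given a finite alphabet $\Delta$ and morphisms $g,h:\Delta^*\to\{0,1\}^*$ with $g(a)\ne h(a)$ for all $a\in\Delta$, do two different sequences of pairs from $\{(a,g(a)),(a,h(a)):a\in\Delta\}$ have the same product in $\Delta^*\times\{0,1\}^*$?
\end{enumerate}
\end{proposition}

\subsection{Our Contributions}

\begin{itemize}
\item {\bf Confusability}. In Section~\ref{sec:dense}, we characterize the confusability of dense words for all $k$ and $q$ (Theorem~\ref{thm:char}). If $k<2q$ or $k\ge2^{q+1}$, then on full dense words the Confusability Problem is solvable in linear time and the Regular Confusability Problem is decidable (Theorem~\ref{thm:alg}).
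\item {\bf Undecidability}. In Section~\ref{sec:codes}, we show that the Regular Confusability Problem and the Block Code Problem are undecidable, already on full dense words, if $q\ge14$ and $2q\le k\le2^{q-12}+24$ (Theorem~\ref{thm:undec}). For regular languages of such words, the lower end of this range is therefore exact, and the upper end is exact up to a constant factor. Every $k\ge30$ is covered (Corollary~\ref{cor:allk}).
\end{itemize}

We do not settle the conjecture of \cite{CCKN}, which concerns two single words. Our undecidable instances compare a word with an infinite set of concatenations, or compare such concatenations with each other.

\section{Determining ${\le}k$-Confusability of Dense Words}\label{sec:dense}

We begin with two observations. Each has a mirror image, obtained by reading words from right to left, which we use freely.

\begin{lemma}\label{lem:extend}\hfill
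\begin{enumerate}[(i)]
\item If $\bp$ is a prefix of a dense word $\bx$ and $\sym(\bp)=\sym(\bx)$, then $\bp\Rightarrow\bx\bz$ for some $\bz$.
\item If $\sym(\br)\subseteq\sym(\bv)$ and $|\bv\br|\le k$, then $\bv\br\bv$ is dense and $\bv\sim\bv\br\bv$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\bp\Rightarrow\bp'\bz$, where $|\bp'|\ge|\bp|$ and $\bp't$ is a prefix of $\bx$ for a symbol $t$. Then $t$ occurs in $\bp'$, and by density $\bp'$ has a suffix $t\bu$ of length at most $k$. Duplicating this suffix gives $\bp't\bu\bz$. Repeat until all of $\bx$ has appeared.

(ii) Every substring of $\bv\br\bv$ of length $|\bv\br|$ is a rotation of $\bv\br$, so $\bv\br\bv$ is dense. By (i), $\bv\Rightarrow\bv\br\bz$ for some $\bz$. Hence $\bv\br\bv\br\bz$ descends from both $\bv$ and $\bv\br\bv$.
\end{proof}

For $t\in\sym(\bx)$, let $\pre_t(\bx)$ be the part of $\bx$ before the first $t$.

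\begin{lemma}\label{lem:prefix}
If $\bx\equiv\by$, then the two words have the same symbols in the same order of first occurrence, and $\pre_t(\bx)\equiv\pre_t(\by)$ for each such symbol $t$. If $\bx\sim\by$, then also $\pre_t(\bx)\sim\pre_t(\by)$.
\end{lemma}

\begin{proof}
A step $\bp\bu\br\to\bp\bu\bu\br$ creates no first occurrence. If $t$ occurs in $\bp\bu$, then $\pre_t$ does not change. Otherwise $\pre_t$ undergoes the same duplication.
\end{proof}

These observations restore transitivity.

\begin{theorem}\label{thm:trans}
For every $k$, confusability is an equivalence relation on dense words.
\end{theorem}

\begin{proof}
Let $\bx\sim\by\sim\bw$ be dense. We show that $\bx\sim\bw$ by induction on $s=|\sym(\bx)|$, the case $s=0$ being trivial. List the symbols as $P=t_1\cdots t_s$ in order of first occurrence, and as $Q$ in order of last occurrence. By Lemma~\ref{lem:prefix}, these lists are the same for the three words. For each $j$,
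\begin{equation}\label{eq:frame}
|t_{j+1}\cdots t_s\pre_{t_j}(\bx)|\le|\pre_{t_s}(\bx)|<k.
\end{equation}
In particular $s\le k$. By \eqref{eq:frame} and its mirror image, $X=P\bx Q$ is dense. So are $Y=P\by Q$ and $W=P\bw Q$.

We first show that $X\sim W$. If $\bz$ descends from $\bx$ and $\by$, then $P\bz Q$ descends from $X$ and $Y$. By Lemma~\ref{lem:extend}(i), $P$ has a descendant that begins with $X$, and $Q$ has a descendant that ends with $Y$. So $X$ and $Y$ have a common descendant of the form $X\bu Y$. Likewise, $Y$ and $W$ have a common descendant $Y\bv W$. Then $X\bu Y\bv W$ descends from both $X$ and $W$.

It remains to generate $P$ and $Q$. Given a word ending in $t_{j+1}\cdots t_s\bx$, inequality \eqref{eq:frame} allows us to duplicate $t_{j+1}\cdots t_s\pre_{t_j}(\bx)t_j$. The result ends in $t_j\cdots t_s\bx$. Doing this for $j=s,\ldots,1$ gives
\[
\bx\Rightarrow h(\bx)P\bx,\qquad\text{where}\quad h(\bx)=\pre_{t_s}(\bx)\cdot t_s\pre_{t_{s-1}}(\bx)\cdots t_2\cdots t_s\pre_{t_1}(\bx).
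\]
The words $\pre_{t_j}(\bx)\sim\pre_{t_j}(\by)\sim\pre_{t_j}(\bw)$ are shorter than $k$, hence dense, and have fewer than $s$ symbols. By induction $\pre_{t_j}(\bx)\sim\pre_{t_j}(\bw)$, and so $h(\bx)\sim h(\bw)$. The mirror argument gives $\bx\Rightarrow\bx Qh'(\bx)$ with $h'(\bx)\sim h'(\bw)$. Thus $\bx$ and $\bw$ have the confusable descendants $h(\bx)Xh'(\bx)$ and $h(\bw)Wh'(\bw)$.
\end{proof}

\begin{lemma}\label{lem:rule}
Let $\by$ arise from a dense word $\bx$ by one of the rules \eqref{eq:rules} whose left side has length at most $k$. Then $\by$ is dense and $\bx\sim\by$.
\end{lemma}

\begin{proof}
Let $t\in\sym(\bx)$. If $t$ does not occur in the rule, then the maximal $t$-free substrings can only shrink. If it does, then it occurs in $\bu$ and in $\bw$, so every $t$-free substring of $\by$ is a substring of $\bx$ or of the right side of the rule. Hence $\by$ is dense.

For the first rule, $\by\Rightarrow\bx$. For the second, Lemma~\ref{lem:extend}(ii) gives $\bu\sim\bu\bw\bu$ and $\bw\sim\bw\bu\bv\bw$, so that
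\[
\bu\bv\bw\sim\bu\bw\bu\bv\bw\sim\bu\bw.
\]
A substring of the middle word that misses one of its symbols is a proper substring of $\bu\bw$, $\bw\bu$ or $\bu\bv\bw$. So all three words are dense, and Theorem~\ref{thm:trans} gives $\bu\bv\bw\sim\bu\bw$.
\end{proof}

\subsection{Strategy behind the Algorithm}

Confusable words have the same symbols, and nonempty words over one symbol are always confusable. We may therefore restrict attention to full words. Our plan is to attach to each word an element of a group that no duplication changes.

A \emph{return} is a word $a\bw a$ with $\sym(\bw)=\Sigma_q\setminus\{a\}$. Its \emph{interior} is $\bw$, and it is \emph{short} if $|a\bw|\le k$. All returns in a dense word are short. No return is a proper substring of another, so the returns occurring in a word are ordered from left to right. A \emph{labelling} $\lambda$ assigns an element of some group to each return. For any word $\bx$, we let $\lambda(\bx)$ be the ordered product of the labels of the returns occurring in $\bx$.

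A \emph{cycle} $(\bu)$ is a full word $\bu$ of length at most $k$, taken up to rotation. Its returns are those returns of $\cdots\bu\bu\bu\cdots$ that end within one period. They are short. The cycle is \emph{balanced} under $\lambda$ if the product of their labels, in cyclic order, is $1$. Equivalently, $\lambda(\bu\bu)=\lambda(\bu)$.

\begin{definition}
Let $G=G(q,k)$ be the finitely presented group whose generators are the short returns and whose relations state that every cycle is balanced. Let $\gamma$ label each short return by its generator, and every other return by $1$. Define the labelling $\Phi$ by
\[
\Phi(a\bw a)=\gamma\bigl(a\,\rho(\bw)\,a\bigr).
\]
\end{definition}

The proof of the next lemma is deferred to Appendix~\ref{app:inv}.

\begin{lemma}\label{lem:inv}
If $\bx\Rightarrow\by$, then $\Phi(\bx)=\Phi(\by)$. This holds whether or not the words are dense.
\end{lemma}

For a converse, we read dense words as walks. A \emph{window} is a full word with no full proper substring.

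\begin{lemma}\label{lem:walk}
Let $\bv_0,\ldots,\bv_n$ be the occurrences of windows in a full word $\bx$, from left to right. The returns of $\bx$ are exactly the $n$ substrings that run from the start of $\bv_{l-1}$ to the end of $\bv_l$.
\end{lemma}

\begin{proof}
Let consecutive windows occupy positions $[i,j]$ and $[i',j']$, and let $a=x_i$. Positions $[i+1,j]$ contain every symbol except $a$. Positions $[i+1,j'-1]$ contain no window, so they also miss $a$. Positions $[i+1,j']$ contain a window, so $x_{j'}=a$. Conversely, a return contains exactly two windows, namely a prefix and a suffix.
\end{proof}

Let $\bv,\bv'$ be windows of length at most $k$. By Theorem~\ref{thm:trans}, the dense words with prefix $\bv$ and suffix $\bv'$ fall into confusability classes, which we call \emph{arrows} from $\bv$ to $\bv'$. We compose arrows by concatenation. This preserves density, since a non-full substring that crosses the junction lies in $\bv'\bv'$ and is shorter than $\bv'$. The class of $\bv$ is the identity at $\bv$.

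If $\bx\bv'$ and $\bv'\by$ represent arrows, then $\bx\bv'\by$ is dense and has the descendant $\bx\bv'\bv'\by$, so it represents their composition. With Lemmas~\ref{lem:inv} and~\ref{lem:walk}, this has two consequences. An arrow is the composition of the returns of any word representing it, and $\Phi$ is well defined and multiplicative on arrows.

\begin{lemma}\label{lem:groupoid}
The returns of a cycle, read from any starting point, compose to an identity arrow. Every arrow is invertible.
\end{lemma}

\begin{proof}
Take an occurrence of a window $\bv$ in $\cdots\bu\bu\bu\cdots$. Since $|\bv|\le|\bu|$, the substring from this occurrence to its translate by one period has the form $\bv\br\bv$ with $|\bv\br|=|\bu|$. Its returns are those of the cycle, and it represents the identity by Lemma~\ref{lem:extend}(ii). Each short return $a\bw a$ occurs in the cycle $(a\bw)$, so it has a left and a right inverse.
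\end{proof}

For a full word $\bx$, let $\hd(\bx)$ and $\tl(\bx)$ be the images under $\rho$ of its longest non-full prefix and its longest non-full suffix. We can now state the characterization.

\begin{theorem}\label{thm:char}
For all $k$ and $q$, two full dense words $\bx$ and $\by$ are ${\le}k$-confusable if and only if
\[
\hd(\bx)=\hd(\by),\qquad\tl(\bx)=\tl(\by),\qquad\Phi(\bx)=\Phi(\by).
\]
\end{theorem}

\begin{proof}
The conditions are necessary by Lemmas~\ref{lem:prefix} and~\ref{lem:inv}.

Suppose that they hold. Apply the rules \eqref{eq:rules} inside non-full substrings for as long as possible. By Lemma~\ref{lem:rule} and Theorem~\ref{thm:trans}, this preserves density and confusability classes, and hence the three conditions. So we may assume that all non-full substrings of $\bx$ and $\by$ are reduced. Then $\gamma(\bx)=\gamma(\by)$, and the two words have the same shortest full prefix and the same shortest full suffix. Therefore $\bx=\bp\bx_0\br$ and $\by=\bp\by_0\br$, where $\bx_0$ and $\by_0$ run from the first window to the last. They represent arrows with the same endpoints, and $\gamma(\bx_0)=\gamma(\by_0)$.

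Partition the windows of length at most $k$ into components joined by arrows. Choose a base window in each component, and an arrow $\tau_\bv$ from it to each window $\bv$ of that component. Label a short return $\be$ from $\bv$ to $\bv'$ by $\mu(\be)=\tau_\bv\,\be\,\tau_{\bv'}^{-1}$. These labels lie in the direct product, over all base windows, of the groups of arrows from the base window to itself.

By Lemma~\ref{lem:groupoid}, every cycle is balanced under $\mu$. So $\mu$ defines a homomorphism on $G$, and $\mu(\bx_0)=\mu(\by_0)$. After cancelling the $\tau$'s, we see that $\bx_0$ and $\by_0$ represent the same arrow. Hence $\bx\sim\by$.
\end{proof}

\subsection{Confusability Algorithm}

To apply Theorem~\ref{thm:char}, we must compute in $G$. Let $|\bu|_a$ count the occurrences of $a$ in $\bu$, and define the \emph{weight}
\[
\wt(\bu)=\sum_{a\in\Sigma_q}\max\{2,|\bu|_a\}.
\]
A cycle is \emph{heavy} if its weight exceeds $k$. Its weight then exceeds its length, so some symbol $a$ occurs in it exactly once. Choose one such symbol, write the cycle as $(a\bw)$, and call the return $a\bw a$ its \emph{pivot}.

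\begin{lemma}\label{lem:pivot}
Pivots occur only in heavy cycles. Any labelling of the other returns extends in exactly one way to a labelling under which all heavy cycles are balanced.
\end{lemma}

\begin{proof}
A cycle that contains the return $a\bw a$ is either $(a\bw)$ or of the form $(a\bw a\br)$. So a pivot occurs exactly once in its own cycle, and otherwise only in longer cycles, which are heavy as well. Take the heavy cycles in order of increasing length. Balancing each one determines the label of its pivot and does not affect the earlier ones.
\end{proof}

If $k<2q$, then every cycle is heavy. Lemma~\ref{lem:pivot} then says that \emph{$G$ is the free group on the short returns that are not pivots}.

\begin{example}
Let $q=3$ and $k=4$. The dense words $012$, $0121012$ and $01210212012$ all have head $01$ and tail $12$. The first has no returns, and the returns of the second are those of the cycle $(0121)$. So these two words are confusable. For the third, the relations of the cycles $(021)$ and $(012)$ give
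\[
\Phi(01210212012)=\gamma(01210)\,\gamma(0210)^{-1}\gamma(02120)\,\gamma(0120)^{-1}.
\]
The pivots can be chosen to avoid these four returns. So the product is not $1$, and the third word is confusable with neither of the others.
\end{example}

\begin{algorithm}[h]
\caption{{\sc Confuse-Dense}$(\bx,\by)$, for $k<2q$}\label{alg}
\begin{algorithmic}[1]
\Require Full dense words $\bx,\by$, and a table expressing $\Phi(\be)$ in the free basis of $G$ for each short return $\be$
\State \Return whether $\hd(\bx)=\hd(\by)$, $\tl(\bx)=\tl(\by)$ and {\sc Scan}$(\bx)=$ {\sc Scan}$(\by)$
\Statex
\Procedure{Scan}{$\bx$}
\State $S\gets$ empty stack
\For{$j=1,\ldots,|\bx|$}
\If{a return $\be$ ends at position $j$}
\State push the letters of $\Phi(\be)$ onto $S$, cancelling adjacent inverse letters
\EndIf
\EndFor
\State \Return $S$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
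Fix $k$ and $q$ with $k<2q$ or $k\ge2^{q+1}$. Then the confusability of full dense words $\bx,\by$ can be decided in time $O(|\bx|+|\by|)$. The Regular Confusability Problem is decidable for languages of full dense words.
\end{theorem}

\begin{proof}
Let $k<2q$. Algorithm~\ref{alg} is correct by Theorem~\ref{thm:char}. Its table depends only on $k$ and $q$. The head, the tail and each return are determined by at most $k+1$ consecutive symbols, so each position costs constant time.

For the second claim, split both languages into finitely many regular pieces according to head and tail. An automaton that remembers the last $k$ symbols can output the factors of $\Phi$, so the image of each piece is a computable rational subset of $G$. Apply Proposition~\ref{prop:classical}(i) to each pair of pieces with the same head and tail.

Now let $k\ge2^{q+1}$. By the second rule of \eqref{eq:rules}, a reduced word is covered by its shortest prefix and its shortest suffix that contain all of its symbols. By induction, a reduced word with $s$ symbols has length at most $2^{s+1}-2$. So every word that is not reduced admits a rule whose left side has length at most $k$. By Lemma~\ref{lem:rule} and Theorem~\ref{thm:trans}, dense words $\bx,\by$ are confusable if and only if $\rho(\bx)=\rho(\by)$. Since $\rho$ takes finitely many values and $\rho(\bx a)=\rho(\rho(\bx)a)$, it is computed by a finite automaton. Both claims follow.
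\end{proof}

\section{Verifying ${\le}k$-Tandem-Duplication Codes}\label{sec:codes}

Once $k\ge2q$, some cycles have no pivot. We use such cycles to find a copy of $F_2\times F_2$ among the arrows. Until Corollary~\ref{cor:allk}, assume that
\begin{equation}\label{eq:range}
q\ge14\qquad\text{and}\qquad2q\le k\le2^{q-12}+24.
\end{equation}
The indices $1,2,3,4$ are read modulo four.

\begin{construction}\label{con}
Split the alphabet into the sets
\[
A_1=\{a_1,b_1,c_1,d_1\},\quad A_2=\{a_2,b_2,c_2,d_2\},\quad A_3=\{a_3,b_3,c_3\},\quad A_4=\{a_4,b_4,c_4\}
\]
and $m=q-14$ \emph{fillers}. Choose words $\bz_1,\ldots,\bz_4$ over the fillers, of total length $k-28$. We require that $\bz_1$ and $\bz_2$ contain every filler, and that in every nonempty substring of a $\bz_i$ some symbol occurs exactly once. Put
\[
\bg_1=b_4c_3\bz_1,\qquad\bg_2=b_1c_4\bz_2,\qquad\bg_3=b_2c_1d_2d_1\bz_3,\qquad\bg_4=b_3c_2\bz_4.
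\]
Let $D_i$ be the set of words that list the symbols of $A_i\setminus\{a_i\}$ in some order. For $\sigma=(\sigma_1,\ldots,\sigma_4)\in D_1\times\cdots\times D_4$, call $\bp_i=a_i\sigma_ia_i$ the $i$th \emph{pocket}, and set
\[
\bu(\sigma)=\bp_1\bg_1\bp_2\bg_2\bp_3\bg_3\bp_4\bg_4.
\]
This is a full word of length $k$.
\end{construction}

The words $\bz_i$ exist. Name the fillers $y_1,\ldots,y_m$, let $\zeta_0$ be empty, and let $\zeta_j=\zeta_{j-1}y_j\zeta_{j-1}$ be the Zimin words. In a nonempty substring of $\zeta_m$, the symbol of largest index occurs once. Prefixes of $\zeta_m$ provide $\bz_3,\bz_4$ of any lengths from $0$ to $2^m-1$. Prefixes followed by one copy of each missing filler provide $\bz_1,\bz_2$ of any lengths from $m$ to $2^m-1$. Finally, \eqref{eq:range} says that $2m\le k-28\le4(2^m-1)$.

Each symbol of $A_i\setminus\{a_i\}$ occurs twice in $\bu(\sigma)$: once in $\bp_i$, and once in $\bg_{i+1}$ or $\bg_{i+2}$. Both $\bg_{i+1}$ and $\bg_{i+2}$ contain such a symbol.

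\begin{lemma}\label{lem:four}
The cycle $(\bu(\sigma))$ has exactly four returns, namely
\[
\be_i(\sigma)=a_i\,\bg_i\bp_{i+1}\bg_{i+1}\bp_{i+2}\bg_{i+2}\bp_{i+3}\bg_{i+3}\,a_i\qquad(1\le i\le4).
\]
Their interiors are reduced.
\end{lemma}

\begin{proof}
The word $\be_i(\sigma)$ is the only return that begins with $a_i$. The interior of any other return would meet all four pockets. The two occurrences of a symbol of $A_i\setminus\{a_i\}$ cut the cycle into two arcs, of which one misses $\bp_{i-1}$ and the other misses $\bp_{i+1}$. A filler occurs in both $\bg_1$ and $\bg_2$, so an arc between consecutive occurrences misses $\bp_1$ or $\bp_2$. Hence there are no other returns.

Suppose that the interior of $\be_i(\sigma)$ contains the left side $\bw$ of a rule \eqref{eq:rules}. Every symbol of $\bw$ occurs in $\bw$ at least twice, so $\bw$ contains no symbol of $A_i$. Both $\bg_{i+1}$ and $\bg_{i+2}$ contain such symbols, so $\bw$ meets at most one pocket. If $\bw$ contained a symbol of some $A_j$, it would contain both occurrences of a symbol of $A_j\setminus\{a_j\}$. It would then meet $\bp_j$ and a neighbouring pocket. So $\bw$ lies within some $\bz_j$, contrary to the choice of these words.
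\end{proof}

Note that $\be_i(\sigma)$ does not depend on $\sigma_i$. Because of this, the cycles $(\bu(\sigma))$ fit together like the squares of a product of two graphs. The main difficulty is that all other cycles of length at most $k$ impose relations too. The next proposition, proved in Appendix~\ref{app:label}, ensures that these relations do not collapse the product.

Let $\Gamma_1$ be the free product of groups of order two with generators $t(\sigma_1,\sigma_3)$, one for each element of $D_1\times D_3$. Define $\Gamma_2$ in the same way, with generators $s(\sigma_2,\sigma_4)$.

\begin{proposition}\label{prop:label}
There is a labelling $\lambda$ with values in $\Gamma_1\times\Gamma_2$ under which every cycle is balanced and, for all $\sigma$,
\[
\lambda(\be_1(\sigma))=\lambda(\be_3(\sigma))=s(\sigma_2,\sigma_4),\qquad\lambda(\be_2(\sigma))=\lambda(\be_4(\sigma))=t(\sigma_1,\sigma_3).
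\]
\end{proposition}

\begin{proposition}\label{prop:embed}
There is a window $\bv$ with $|\bv|<k$ such that the group of arrows from $\bv$ to itself contains $F_2\times F_2$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:walk} and~\ref{lem:four}, $\be_i(\sigma)$ is an arrow from $\bv_{i-1}(\sigma)$ to $\bv_i(\sigma)$, where
\[
\bv_i(\sigma)=a_{i+1}\bg_{i+1}\bp_{i+2}\bg_{i+2}\bp_{i+3}\bg_{i+3}a_i.
\]
This window is shorter than $k$ and depends only on $\sigma_{i+2}$ and $\sigma_{i+3}$.

Let $K$ be the complete bipartite graph with parts $D_1,D_3$, and let $K'$ be the one with parts $D_2,D_4$. Both are copies of $K_{6,2}$, so their fundamental groups are free of rank five. We map the square complex $K\times K'$ to windows and arrows. The vertex with coordinates $\sigma_{i+2},\sigma_{i+3}$ goes to $\bv_i(\sigma)$. The edge that keeps the coordinate $\sigma_{i+2}$ and changes $\sigma_{i+1}$ to $\sigma_{i+3}$ goes to $\be_i(\sigma)$. This accounts for every vertex and every edge exactly once.

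The boundary of the square $\{\sigma_1,\sigma_3\}\times\{\sigma_2,\sigma_4\}$ goes to $\be_1(\sigma)\be_2(\sigma)\be_3(\sigma)\be_4(\sigma)$, which is an identity by Lemma~\ref{lem:groupoid}. Fix a base vertex, with image $\bv$. We obtain a homomorphism $\theta$ from $\pi_1(K)\times\pi_1(K')$ to the group of arrows from $\bv$ to itself.

Follow $\theta$ by $\Phi$, and then by the homomorphism $G\to\Gamma_1\times\Gamma_2$ given by Proposition~\ref{prop:label}. The interior of $\be_i(\sigma)$ is reduced, so this arrow goes to $\lambda(\be_i(\sigma))$. Thus a closed walk in $K$ goes to the product of the generators of $\Gamma_1$ indexed by its edges. If the walk is nonempty and does not backtrack, then consecutive generators differ and the product is not $1$. The same holds for $K'$ and $\Gamma_2$. So the composite is injective, and hence so is $\theta$.
\end{proof}

\begin{theorem}\label{thm:undec}
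Fix $q\ge14$ and $k$ with $2q\le k\le2^{q-12}+24$.
\begin{enumerate}[(i)]
\item There is a finite set $\C$ of words of equal length for which it is undecidable whether a given word is ${\le}k$-confusable with some word of $\C^+=\bigcup_{m\ge1}\C^m$. In particular, the Regular Confusability Problem is undecidable.
\item The Block Code Problem is undecidable.
\end{enumerate}
Both statements hold even when all the words involved, including the concatenations, are full and dense.
\end{theorem}

\begin{proof}
Take $\bv$ from Proposition~\ref{prop:embed}, and call a dense word with prefix $\bv$ and suffix $\bv$ a \emph{block}. A concatenation of blocks is a block, and two blocks are confusable exactly when they represent the same arrow. Fix blocks for the four generators of $F_2\times F_2$ and for their inverses. By concatenating them, we can compute a block for any given element of $F_2\times F_2$.

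By Lemma~\ref{lem:extend}(ii), replacing the prefix $\bv$ of a block by $\bv\bv$ or by $\bv a_1\bv$ gives a block for the same arrow. These replacements add the coprime lengths $|\bv|$ and $|\bv|+1$. So finitely many blocks can always be brought to a common length.

(i) Let $\C$ consist of blocks of equal length for the generators of the subgroup in Proposition~\ref{prop:classical}(ii) and for their inverses. An element of $F_2\times F_2$ lies in this subgroup if and only if its block is confusable with a word of $\C^+$.

(ii) Take an instance of the problem in Proposition~\ref{prop:classical}(iii). Encoding $\Delta$ by binary words of equal length embeds $\Delta^*\times\{0,1\}^*$ in $F_2\times F_2$. Let $\C$ consist of blocks of equal length, one for each of the $2|\Delta|$ pairs. Different sequences of pairs give different words, and these words are confusable exactly when the sequences have the same product. Sequences with the same product have the same length $m$, as their first components show. So the instance has a solution if and only if some $\C^m$ is not a ${\le}k$-tandem-duplication code.
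\end{proof}

\begin{corollary}\label{cor:allk}
For every fixed $k\ge30$ and $q\ge12+\log_2(k-24)$, the Regular Confusability Problem and the Block Code Problem are undecidable.
\end{corollary}

\begin{proof}
Let $q_0=\lceil12+\log_2(k-24)\rceil$. If $30\le k\le32$, then $q_0=15$. Otherwise $q_0\ge16$ and $k\ge25+2^{q_0-13}\ge2q_0$. So $q_0$ and $k$ satisfy \eqref{eq:range}. Duplications introduce no new symbols, so the instances keep their answers over any larger alphabet.
\end{proof}

\section{Discussion}

On dense words, ${\le}k$-confusability is governed by the group $G(q,k)$. This group is free for $k<2q$, and contains $F_2\times F_2$ as soon as $k=2q\ge28$. The first fact gives a linear-time algorithm, and the second makes the verification of block codes undecidable.

Our construction does not prove the conjecture of \cite{CCKN}, because $F_2\times F_2$ has a solvable word problem. By Theorems~\ref{thm:char} and~\ref{thm:alg}, a proof through dense words for a fixed $k$ would need some $G(q,k)$ with $2q\le k<2^{q+1}$ to have an unsolvable word problem. We do not know whether this happens. We also do not know the least $k$ for which the Block Code Problem is undecidable.

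\begin{thebibliography}{99}

\bibitem{LMS} P.~Leupold, V.~Mitrana, and J.~M. Sempere, ``Formal languages arising from gene repeated duplication,'' in \emph{Aspects of Molecular Computing}, Springer, 2003, pp.~297--308.

\bibitem{Jain2} S.~Jain, F.~Farnoud, and J.~Bruck, ``Capacity and expressiveness of genomic tandem duplication,'' arXiv:1509.06029.

\bibitem{Leupold} P.~Leupold, \emph{Languages Generated by Iterated Idempotencies}, Ph.D. thesis, Universitat Rovira i Virgili, 2006.

\bibitem{GR} J.~A. Green and D.~Rees, ``On semi-groups in which $x^r=x$,'' \emph{Proc. Cambridge Philos. Soc.}, vol.~48, pp.~35--40, 1952.

\bibitem{Jain} S.~Jain, F.~Farnoud, M.~Schwartz, and J.~Bruck, ``Duplication-correcting codes for data storage in the DNA of living organisms,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~8, pp.~4996--5010, 2017.

\bibitem{Kov} M.~Kova\v{c}evi\'c, ``On the maximum number of non-confusable strings evolving under short tandem duplications,'' arXiv:1911.06561.

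\bibitem{CCKN} Y.~M. Chee, J.~Chrisnata, H.~M. Kiah, and T.~T. Nguyen, ``Deciding the confusability of words under tandem repeats,'' arXiv:1707.03956. Journal version in \emph{ACM Trans. Algorithms}, vol.~15, no.~3, 2019.

\bibitem{LM} P.~Leupold and V.~Mitrana, ``Uniformly bounded duplication codes,'' \emph{RAIRO Theor. Inform. Appl.}, vol.~41, no.~4, pp.~411--424, 2007.

\bibitem{SS} J.~Siekmann and P.~Szab\'o, ``A Noetherian and confluent rewrite system for idempotent semigroups,'' \emph{Semigroup Forum}, vol.~25, pp.~83--110, 1982.

\bibitem{CM} R.~Cirpons and J.~D. Mitchell, ``Polynomial time multiplication and normal forms in free bands,'' arXiv:2209.05334.

\bibitem{KP} J.~Kad'ourek and L.~Pol\'ak, ``On free semigroups satisfying $x^r\simeq x$,'' \emph{Simon Stevin}, vol.~64, pp.~3--19, 1990.

\bibitem{doLago} A.~P. do Lago, ``Maximal groups in free Burnside semigroups,'' in \emph{LATIN'98: Theoretical Informatics}, Springer, 1998.

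\bibitem{Benois} M.~Benois, ``Parties rationnelles du groupe libre,'' \emph{C. R. Acad. Sci. Paris S\'er. A}, vol.~269, pp.~1188--1190, 1969.

\bibitem{Mih} K.~A. Mihailova, ``The occurrence problem for direct products of groups,'' \emph{Dokl. Akad. Nauk SSSR}, vol.~119, pp.~1103--1105, 1958.

\bibitem{CHK} J.~Cassaigne, T.~Harju, and J.~Karhum\"aki, ``On the undecidability of freeness of matrix semigroups,'' \emph{Internat. J. Algebra Comput.}, vol.~9, pp.~295--305, 1999.

\bibitem{CN} J.~Cassaigne and F.~Nicolas, ``On the decidability of semigroup freeness,'' arXiv:0808.3112.

\end{thebibliography}

\appendices

\section{Proof of Lemma~\ref{lem:inv}}\label{app:inv}

\emph{Step 1: If $\bu\equiv\bu'$ and $\bu$ is not full, then $\Phi(\bp\bu\br)=\Phi(\bp\bu'\br)$.}

Consider a position of $\bp$, carrying the symbol $a$. A later occurrence of $a$ exists in both words or in neither. If it exists, look at the substring strictly between the position and the next $a$. There are three cases.
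\begin{itemize}
\item It lies in $\bp$, followed there by $a$, and is unchanged.
\item It ends with $\pre_a(\bu)$, which is replaced by $\pre_a(\bu')$.
\item It contains $\bu$, which is replaced by $\bu'$.
\end{itemize}
By Lemma~\ref{lem:prefix}, its class under $\equiv$ is unchanged in every case. So the returns that start in $\bp$ correspond to each other, in order and with equal labels.

Every other return ends in $\br$, because $\bu$ and $\bu'$ are not full. For a position of $\br$, the previous occurrence of its symbol lies after $\bp$ in both words or in neither. The mirror argument now matches these returns as well.

\emph{Step 2: Every cycle is balanced under $\Phi$.}

We use induction on the length of the cycle. If all its returns have reduced interiors, then $\Phi$ agrees with $\gamma$ on them, and the claim is a defining relation of $G$. Otherwise, write the cycle as $(\bu)$ with $\bu=\bw\br$, where $\bw$ is an interior that is not reduced. Then $\bu'=\rho(\bw)\br$ is full and shorter than $\bu$. Step~1 and the induction hypothesis give
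\[
\Phi(\bu\bu)=\Phi(\bu'\bu')=\Phi(\bu')=\Phi(\bu).
\]

\emph{Step 3: $\Phi(\bp\bu\bu\br)=\Phi(\bp\bu\br)$ whenever $|\bu|\le k$.}

If $\bu$ is not full, apply Step~1. If $\bu$ is full, sort the returns of $\bp\bu\bu\br$ by where they end. Those that end in $\bp\bu$ are the same as in $\bp\bu\br$. So are those that end in $\br$: no interior contains the full word $\bu$, so they lie within the suffix $\bu\br$. Those that end in the second copy of $\bu$ are the returns of the cycle $(\bu)$, and their product is $1$ by Step~2. \qed

\section{Proof of Proposition~\ref{prop:label}}\label{app:label}

We first balance the cycles that are not heavy, using a parity argument, and then apply Lemma~\ref{lem:pivot}.

\medskip
\noindent{\bf States and marks}. A \emph{state} of $A_i$ is a map $f$ that assigns to each $a\in A_i$ either the word $a$ or a word $a\br a$ with $\br\in A_i^*$, in such a way that no symbol occurs more than twice in these words altogether. Its \emph{size} is the total length of the words. A symbol is \emph{single} in $f$ if it occurs only once, and $f$ is \emph{complete} if no symbol is single.

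Let $\iota$ be the state with $\iota(a)=a$ for all $a$. We identify $\sigma_i\in D_i$ with the complete state that sends $a_i$ to $a_i\sigma_ia_i$ and fixes the other symbols.

A \emph{mark} is a pair $(f,a)$ with $a$ single in $f$; in particular $f(a)=a$. A state $g$ \emph{extends} this mark if $g(b)=f(b)$ for all $b\ne a$. In that case, either $g=f$ or $g$ has larger size than $f$.

We build a set $E_i$ of marks. Start with $(\iota,a_i)$ and $(\iota,b_i)$. Then go through the incomplete states $g\ne\iota$ in order of increasing size. If $g$ extends an odd number of the marks chosen so far, add one mark $(g,a)$. This does not affect any state treated earlier. Let $n_i(g)$ be the number of marks in the final set $E_i$ that $g$ extends. Then
\begin{equation}\label{eq:parity}
n_i(g)\text{ is even for every incomplete }g,\qquad n_i(\sigma_i)=1\text{ for every }\sigma_i\in D_i.
\end{equation}
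The second statement holds because $(\iota,a_i)$ is the only mark that $\sigma_i$ extends.

\medskip
\noindent{\bf The labels}. For a tuple of states $f=(f_1,f_2,f_3,f_4)$, let $U(f)$ be the cycle obtained from
\[
(a_1\bg_1a_2\bg_2a_3\bg_3a_4\bg_4)
\]
by replacing each $a\in A_i$ with $f_i(a)$. Each of the fourteen symbols that are not fillers occurs once or twice, and each filler occurs at least twice. So $U(f)$ has weight exactly $k$.

The cycle $U(f)$ determines $f$. Indeed, ignoring fillers, the indices of the symbols in the displayed cycle read
\[
1,4,3,2,1,4,3,2,1,2,1,4,3,2.
\]
Cyclically adjacent indices differ, so the words $f_i(a)$ are the maximal runs of symbols of $A_i$ in $U(f)$. The sequence has no nontrivial rotational symmetry, because $1$ occurs four times and $3$ occurs three times. So we can tell which run belongs to which symbol.

If $a$ is single in $f_i$, write $U(f)=(a\bw)$ and let $\be(f,a)$ be the return $a\bw a$. This return determines $f$ and $a$. Set
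\[
\lambda(\be(f,a))=
\begin{cases}
s(f_2,f_4)&\text{if $i\in\{1,3\}$, $(f_i,a)\in E_i$, $n_{i+2}(f_{i+2})$ is odd, $f_2\in D_2$ and $f_4\in D_4$},\\
t(f_1,f_3)&\text{if $i\in\{2,4\}$, $(f_i,a)\in E_i$, $n_{i+2}(f_{i+2})$ is odd, $f_1\in D_1$ and $f_3\in D_3$}.
\end{cases}
\]
For the moment, give every other return the label $1$. We have $\be_i(\sigma)=\be(f,a_i)$ with $f_i=\iota$ and $f_j=\sigma_j$ for $j\ne i$. By \eqref{eq:parity}, these returns receive the required labels.

\medskip
\noindent{\bf Cycles that are not heavy}. Consider a cycle of weight at most $k$. It is balanced unless it contains a return $\be(f,a)=a\bw a$ whose label is not $1$. Suppose that it does, with $a\in A_i$. The cycle is then $(a\bw)$ or $(a\bw a\br)$.

Since $a\bw$ already has weight $k$, in the second case the symbols of $a\br$ are distinct and each of them occurs only once in $a\bw$. By \eqref{eq:parity}, the states $f_j$ with $j\ne i$ are complete, so these symbols all lie in $A_i$. In either case, the cycle is $U(g)$ for a tuple of states $g$ such that
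\begin{equation}\label{eq:over}
g_i\text{ extends }(f_i,a),\qquad g_j=f_j\text{ for }j\ne i.
\end{equation}
Conversely, whenever \eqref{eq:over} holds, $\be(f,a)$ occurs exactly once in $U(g)$. The cycle determines $g$, so all of its nontrivial labels arise from pairs $(f,a)$ that satisfy \eqref{eq:over} for this one tuple $g$.

It follows that the cycle carries no generator of $\Gamma_2$ unless $g_2\in D_2$ and $g_4\in D_4$. In that case, the only such generator is $s(g_2,g_4)$. The marks in $E_1$ contribute it $n_1(g_1)$ times if $n_3(g_3)$ is odd, and not at all otherwise. The same holds with $1$ and $3$ exchanged. So its number of occurrences is congruent modulo two to
\[
n_1(g_1)n_3(g_3)+n_3(g_3)n_1(g_1),
\]
which is even. Likewise, at most one generator of $\Gamma_1$ occurs, and it occurs an even number of times. The two generators are commuting involutions, so the cycle is balanced.

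\medskip
\noindent{\bf Heavy cycles}. Finally, use Lemma~\ref{lem:pivot} to relabel the pivots so that every heavy cycle is balanced. No pivot occurs in a cycle of weight at most $k$, so those cycles stay balanced. They include the cycles $(\bu(\sigma))$, so the returns $\be_i(\sigma)$ keep their labels. \qed

\end{document}
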